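\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref,mathrsfs,amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\overline{A}}
\newcommand{\bN}{\overline{N}}
\newcommand{\bP}{\overline{\Psi}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Constant holomorphic sectional curvature]{Quasi-K\"ahler manifolds of constant holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the two questions of Gray and Vanhecke on constant holomorphic sectional curvature for the quasi-K\"ahler manifolds whose curvature tensor is invariant under the almost complex structure. We also prove the Goldberg conjecture for metrics of pointwise constant holomorphic sectional curvature, in dimension at least six.
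\end{abstract}

\maketitle

\section*{Introduction}

If the holomorphic sectional curvature of a connected K\"ahler manifold, of dimension at least four, depends only on the point then it is constant, and the manifold is locally a complex space form. In 1979, Gray and Vanhecke \cite{GraVan} asked what becomes of these two facts for other classes of almost Hermitian manifolds: does Schur's theorem hold, and which are the manifolds of constant holomorphic sectional curvature?

For nearly K\"ahler manifolds, the only additional example is the six-sphere \cite{Gra-74}. For quasi-K\"ahler (that is, $(1,2)$-symplectic) manifolds, Schur's theorem was proved in \cite{GraVan} under the second of the three curvature conditions of \cite{Gra-76}. The almost K\"ahler case has been more resistant. Even the exclusion of constant negative sectional curvature required several papers (\,\cite{Ols}, \cite{Arm-02}; see \cite{ApoDra}\,), and Schur's theorem fails in dimension four \cite{Sat-00}. Partial results can be found in \cite{Sat-96}; see, also, \cite{LejUpm} for the analogous problem for the Chern connection in dimension four, and \cite{FalFarKas} for the antiholomorphic sectional curvature.

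Our first aim is to answer both questions for all the quasi-K\"ahler manifolds which satisfy the third, and weakest, of Gray's conditions, namely the $J$-invariance of the curvature tensor. We show that, \emph{in dimension at least six, such a manifold of pointwise constant holomorphic sectional curvature is flat, or is locally a complex space form or the nearly K\"ahler six-sphere} (Theorem \ref{thm:main}). No completeness is assumed. In dimension four, where the example of \cite{Sat-00} belongs to this class, the structure is K\"ahler as soon as the holomorphic sectional curvature is constant. As far as we know, the result is new already for almost K\"ahler manifolds.

We view an almost Hermitian structure as an isotropic distribution. The curvature condition then says that its second fundamental form is holomorphic and, as Nagy observed \cite{Nag-red}, this makes it parallel along the image of the Nijenhuis tensor. If the holomorphic sectional curvature is pointwise constant, we are led to a system of cubic equations for a single tensor, which we solve in Section \ref{section:linear}.

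Our second aim is to replace Gray's condition by the Einstein equation. The Goldberg conjecture \cite{Gol} asserts that compact almost K\"ahler Einstein manifolds are K\"ahler; it was proved by Sekigawa \cite{Sek} when the scalar curvature is nonnegative. We prove that \emph{it holds, in dimension at least six and for any sign of the scalar curvature, if the holomorphic sectional curvature is pointwise constant} (Theorem \ref{thm:Einstein}). We do not settle the questions of \cite{GraVan} for manifolds which satisfy neither of our two sets of hypotheses.

\section{Admissible tensors} \label{section:linear}

Let $W$ be a Hermitian vector space, $\dim_{\C}W=n\geq2$. Components are taken with respect to a unitary basis $(Z_a)$ and repeated indices are summed. The letters $u,v,w,z$ denote vectors; used as indices, they mean evaluation and are not summed. For Hermitian matrices, we write $\langle\alpha,\beta\rangle=\trace(\alpha\beta)$; this is nonnegative if $\alpha$ and $\beta$ are positive semidefinite.

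\begin{defn} \label{defn:admissible}
Let $A\in W^*\otimes\Lambda^2W^*$. Put
$$\Psi_{abc}=A_{abc}+A_{bca}+A_{cab}\;,\qquad N_{abc}=A_{abc}-\Psi_{abc}=A_{cba}-A_{bca}\;,$$
and let $\Hs\subseteq W$ be spanned by the vectors $\bN_{ebc}Z_e$\,. We say that $A$ is \emph{admissible} if $A_{eab}\bN_{ecd}=N_{eab}\bA_{ecd}$\,.
\end{defn}

Note that $A$ is admissible if $\Psi=0$, or if $A$ is totally skew-symmetric.

\begin{lem} \label{lem:normal}
If $A$ is admissible then there is an orthogonal decomposition $W=U\oplus\bigoplus_{x\in\R}V_x$\,, preserved by the unitary maps which preserve $A$, such that:

{\rm (i)} $V_1=\Hs^{\perp}$;

{\rm (ii)} $\Psi(u,\cdot,\cdot)=0$, for any $u\in U$;

{\rm (iii)} $A(v,\cdot,\cdot)=x\,\Psi(v,\cdot,\cdot)$, for any $v\in V_x$\,, and $\Psi(v,\cdot,\cdot)\neq0$ if $x\neq1$ and $v\neq0$;

{\rm (iv)} $\Psi(V_p,V_q,V_r)=0$ unless $p+q+r=1$.
\end{lem}
\begin{proof}
Regard $A$ and $N$ as linear maps from $W$ to $\Lambda^2W^*$. Then $\Hs=({\rm ker}\,N)^{\perp}={\rm im}\,N^*$, and admissibility means $AN^*=NA^*$. Hence $A(\Hs)\subseteq N(\Hs)$, so that $A|_{\Hs}=NB$ for a unique $B\in{\rm End}\,\Hs$. From $NBN^*=NB^*N^*$ we get $B=B^*$.

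Let $U={\rm ker}(B-1)$ and $V_1={\rm ker}\,N$. For $\beta\neq1$, let $V_x={\rm ker}(B-\beta)$, where $x=\beta/(\beta-1)$. On this last space $A=\beta N$ and $\Psi=(\beta-1)N$. This gives (i), (ii) and (iii), and (iv) follows by taking the cyclic sum in (iii).
\end{proof}

To an admissible $A$ and to $h\in\R$ we associate the tensors
\begin{equation} \label{e:F}
F_{a\bar bc\bar d}=\tfrac h2(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb})+\tfrac12A_{eac}\bN_{ebd}-A_{ace}\bA_{bde}\;,
\end{equation}
\begin{equation} \label{e:C}
(C_{e\bar f})_{abc}=F_{e\bar fa\bar k}A_{kbc}+F_{e\bar fb\bar k}A_{akc}+F_{e\bar fc\bar k}A_{abk}\;.
\end{equation}
Thus, $C_{e\bar f}=0$ means that the endomorphism $F_{e\bar f}:Z_a\mapsto F_{e\bar fa\bar k}Z_k$ annihilates $A$. By admissibility, the adjoint of $F_{e\bar f}$ is $F_{f\bar e}$\,.

Suppose, for the moment, that $\Psi=0$; equivalently, $A_{abc}=A_{bac}-A_{cab}$\,. Define
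$$\phi_{a\bar b}=A_{acd}\bA_{bcd}\;,\qquad\psi_{a\bar b}=A_{cad}\bA_{cbd}\;.$$
These are positive semidefinite, with trace $|A|^2$. Up to sign and conjugation, the remaining double contractions of $A$ with $\bA$ are
\begin{equation} \label{e:rules}
A_{acd}\bA_{cbd}=\tfrac12\phi_{a\bar b}\;,\qquad A_{cad}\bA_{dbc}=\psi_{a\bar b}-\tfrac12\phi_{a\bar b}\;.
\end{equation}
Indeed, the first relation follows by skew-symmetrizing in $c,d$, and the second from the first and $A_{dbc}=A_{cbd}-A_{bcd}$\,.

Further, let $U\subseteq W$ be a subspace, $\dim U=m$, such that $A(U^{\perp},\cdot,\cdot)=0$, and take the basis adapted to it. Then $A(\cdot,U^{\perp},U^{\perp})=0$, and $A_{abk}$ is symmetric in $a,b\in U$, for $k\in U^{\perp}$. Consequently,
\begin{equation} \label{e:split}
\phi=\phi^0+2\Theta\;,\qquad\psi=\psi^0+\Theta+\Gamma\;,
\end{equation}
where $\phi^0$, $\psi^0$ correspond to the restriction of $A$ to $U$, and $\Theta_{a\bar b}=A_{ack}\bA_{bck}$\,, $\Gamma_{k\bar l}=A_{abk}\bA_{abl}$\,, with $a,b,c\in U$ and $k,l\in U^{\perp}$. All four are positive semidefinite, $\Gamma$ is supported on $U^{\perp}$ and the others on $U$, and $2\trace\Gamma\leq|A|^2$. Put
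$$Q_1=\sum_{e\in U}(C_{e\bar e})_{abc}\bA_{abc}\;,\quad Q_2=\sum_{e,a\in U}(C_{e\bar a})_{abc}\bA_{ebc}\;,\quad Q_3=(C_{e\bar b})_{abc}\bA_{aec}\;.$$

\begin{lem} \label{lem:Q}
If $\Psi=0$ then
\begin{align*}
Q_1&=\tfrac h2\bigl(3(m+1)|A|^2-2\trace\Gamma\bigr)-X\;,\\
Q_2&=\tfrac h2(m+4)|A|^2-Y\;,\\
Q_3&=\tfrac h4(2n+5)|A|^2-\tfrac32|\psi|^2+\tfrac12\langle\phi,\psi\rangle+\tfrac18|\phi|^2\;,
\end{align*}
where $X=\tfrac12\langle\psi+\Theta,\phi+2\psi\rangle$ and $Y=2|\psi|^2+\tfrac12\langle\psi-\Theta,\phi\rangle+\tfrac14|\phi|^2$.
\end{lem}
\begin{proof}
Let $P$ be the orthogonal projection onto $U$, and let $K_{a\bar b}=\sum_{e\in U}F_{e\bar ea\bar b}$\,, $L_{a\bar b}=\sum_{e\in U}F_{a\bar ee\bar b}$\,. As $N=A$, from \eqref{e:F} and \eqref{e:rules} we obtain
\begin{equation} \label{e:KL}
K=\tfrac h2(m+P)-\tfrac12(\psi+\Theta)\;,\qquad PLP=P\bigl(\tfrac h2(m+1)-\tfrac12(\psi-\Theta)-\tfrac12\phi\bigr)P\;.
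\end{equation}
Now, $Q_1=\langle K,\phi+2\psi\rangle$ and $Q_2=\langle L,\phi\rangle+2F_{e\bar ab\bar k}A_{akc}\bA_{ebc}$\,. Also, on taking $U=W$ in the definition of $L$, we have
$$Q_3=F_{e\bar ba\bar k}A_{kbc}\bA_{aec}+\langle L,\psi\rangle+F_{e\bar bc\bar k}A_{abk}\bA_{aec}\;.$$
By \eqref{e:rules}, the three terms of \eqref{e:F} contribute, in order, as follows:
\begin{align*}
F_{e\bar ab\bar k}A_{akc}\bA_{ebc}&=\tfrac34h|A|^2+\tfrac18|\phi|^2-|\psi|^2\;,\\
F_{e\bar ba\bar k}A_{kbc}\bA_{aec}&=\tfrac34h|A|^2+\tfrac18|\phi|^2-|\psi-\tfrac12\phi|^2\;,\\
F_{e\bar bc\bar k}A_{abk}\bA_{aec}&=0+\tfrac12|\phi|^2-\tfrac14|\phi|^2\;.
\end{align*}
Substituting these gives the stated formulae.
\end{proof}

We return to general admissible tensors.

\begin{prop} \label{prop:linear}
Let $A\neq0$ be admissible and let $h\in\R$. Suppose that:

{\rm (a)} $C_{u\bar v}=0$, for any $u,v\in\Hs$;

{\rm (b)} $N_{eab}F_{c\bar e}+N_{ebc}F_{a\bar e}+N_{eca}F_{b\bar e}=0$.\\
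Then one of the following assertions holds:

{\rm (i)} $n=2$, $h=\tfrac12|A|^2$ and $\psi=h\,{\rm Id}$;

{\rm (ii)} $n=3$, $h>0$, and $A$ is totally skew-symmetric, with $|A_{123}|^2=h/2$;

{\rm (iii)} $h=0$, $\Psi\neq0$, $A(\Hs,\cdot,\cdot)=0$, and $A$ vanishes whenever two of its arguments are in $\Hs^{\perp}$.
\end{prop}
\begin{proof}
Decompose $W$ as in Lemma \ref{lem:normal}. The span of the $F_{u\bar v}$\,, $(u,v\in\Hs)$, is closed under adjoints and annihilates $A$. Hence it is spanned by skew-Hermitian endomorphisms which annihilate $A$, and so it preserves the decomposition.

\emph{Case 1: $U\neq0$.} Let $A'=A(P\,\cdot,\cdot,\cdot)$, where $P$ is the orthogonal projection onto $U$. As $U\subseteq\Hs$, we have $A'\neq0$, and by Lemma \ref{lem:normal} the cyclic sum of $A'$ is zero. If $u\in U$ then $A_{uce}=A'_{uce}$ and $A_{euc}=A'_{euc}$\,; the latter vanishes unless $e\in U$, in which case $N_{ebd}=A'_{ebd}$\,. Thus, for $u,v\in U$, the endomorphism $F_{u\bar v}$ is unchanged when $A$ is replaced by $A'$. Moreover, it annihilates $A'$, because it commutes with $P$.

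We may therefore apply Lemma \ref{lem:Q} to $A'$ and $U$, with $Q_1=Q_2=0$. As $X>0$, we obtain $h>0$ and
$$X\geq\tfrac h2(3m+2)|A'|^2\;,\qquad Y=\tfrac h2(m+4)|A'|^2\;.$$
If $m\geq2$ this gives $3X\geq4Y$. But, by \eqref{e:split},
$$4Y-3X=5|\Gamma|^2+5|\psi^0|^2+|\phi^0|^2+\tfrac12\langle\phi^0,\psi^0\rangle+\langle\phi^0+8\psi^0,\Theta\rangle>0\;.$$

Hence $m=1$. Then there are unit vectors $u\in U$ and $v\in U^{\perp}$ such that the only nonzero components of $A'$ are $A'_{uuv}=-A'_{uvu}=\theta$. Now $Q_1=0$ reads $h=|\theta|^2$. By \eqref{e:KL}, $F_{u\bar u}$ is zero on $u$ and $v$, and is equal to $h/2$ on their orthogonal complement. As it annihilates the three-form $\Psi$, we get $\Psi=0$ and $N=A=A'$.

If there were a unit vector $z$ orthogonal to $u$ and $v$ then (b), applied to $(u,v,z)$, would give $F_{z\bar u}=0$. However, $F_{z\bar uu\bar z}=h/2$. Thus $n=2$ and (i) holds.

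\emph{Case 2: $U=0$.} Then $\Psi\neq0$ and, with $Z_a\in V_{x_a}$\,, relation \eqref{e:F} becomes
\begin{equation} \label{e:Fx}
F_{a\bar bc\bar d}=\tfrac h2(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb})+\sum_e\bigl(\tfrac12x_e(x_e-1)-x_ax_b\bigr)\Psi_{ace}\bP_{bde}\;.
\end{equation}
Let $p,q,r$ be any numbers such that $\Psi(V_p,V_q,V_r)\neq0$; in particular, $p+q+r=1$. Choose unit vectors $u\in V_p$\,, $v\in V_q$\,, $w\in V_r$ maximizing $|\Psi(u,v,w)|$, with $\Psi(u,v,w)=\sigma>0$. By maximality and Lemma \ref{lem:normal}(iv), the form $\Psi(u,v,\cdot)$ vanishes on $w^{\perp}$, and likewise for the cyclic permutations. In particular, $u,v,w$ are mutually orthogonal, and
$$F_{u\bar uu\bar u}=h\;,\qquad F_{u\bar uv\bar v}=\tfrac h2+\sigma^2\bigl(\tfrac12r(r-1)-p^2\bigr)\;,$$
with similar formulae for all the permutations. Put $t=h/\sigma^2$.

If $p\neq1$ then $u\in\Hs$, and $F_{u\bar u}$ annihilates $\Psi$. Evaluating on $(u,v,w)$, we get $F_{u\bar uu\bar u}+F_{u\bar uv\bar v}+F_{u\bar uw\bar w}=0$; that is,
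\begin{equation} \label{e:first}
4t=4p^2+q(1-q)+r(1-r)\;.
\end{equation}
If, also, $q\neq1$, we subtract the corresponding relation for $q$, to obtain
\begin{equation} \label{e:difference}
(p-q)(4-5r)=0\;.
\end{equation}
On the other hand, (b) gives $(p-1)F_{u\bar u}+(q-1)F_{v\bar v}+(r-1)F_{w\bar w}=0$, whose $(u,\bar u)$ component is
\begin{equation} \label{e:second}
(3-p)\,t=(1-q)(1-r)(q+r)+2q^2(1-q)+2r^2(1-r)\;.
\end{equation}

By \eqref{e:difference} and its permutations, $(p,q,r)$ is, up to order, one of
$$\bigl(\tfrac13,\tfrac13,\tfrac13\bigr)\;,\quad\bigl(-\tfrac35,\tfrac45,\tfrac45\bigr)\;,\quad(0,0,1)\;,\quad(-1,1,1)\;.$$
For the second triple, \eqref{e:first} gives $t=11/25$ and \eqref{e:second} gives $t=4/25$. For the fourth, they give $t=1$ and $t=0$. So only the first triple, for which $t=2/9$, and the third, for which $t=0$, can occur. The value of $h$ shows that they cannot both occur. If only the third occurs then $\Hs=V_0$\,, by Lemma \ref{lem:normal}(iii), and (iii) holds.

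Suppose that only the first occurs. Then $A=\tfrac13\Psi$, $N=-\tfrac23\Psi$ and
$$9F_{a\bar bc\bar d}=\sigma^2(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb})-2\Psi_{ace}\bP_{bde}\;.$$
Let $E$ be spanned by $u,v,w$, so that $\Psi(E,E,E^{\perp})=0$. Suppose that $z\in E^{\perp}$ is a unit vector, and write $\nu(y)=|\Psi(y,z,\cdot)|^2$. The $(w,\bar z)$ component of (b), applied to $(u,v,z)$, is
$$\sigma^2+2\nu(w)-2\nu(v)-2\nu(u)=0\;.$$
Together with its cyclic permutations, this gives $\nu(u)=\sigma^2/2$. We may replace $(u,v,w)$ by its image under any element of ${\rm SU}(E)$. Hence $\Psi(y,\cdot,\cdot)$ is nondegenerate on $E^{\perp}$, for any $y\in E\setminus\{0\}$. This is impossible, because its determinant is a homogeneous polynomial of positive degree on $E=\C^3$. Thus $W=E$ and (ii) holds.
\end{proof}

\section{Quasi-K\"ahler manifolds with invariant curvature} \label{section:local}

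Let $(M,g,J)$ be an almost Hermitian manifold, $\dim M=2n\geq4$, with Levi-Civita connection $\nabla$. We extend all tensors complex multilinearly, so that $W=T^{1,0}M$ is an isotropic distribution, and we use local frames with $g(Z_a,\overline{Z}_b)=\delta_{ab}$\,. Our convention is $R(X,Y,Z,V)=g\bigl([\nabla_X,\nabla_Y]Z-\nabla_{[X,Y]}Z,V\bigr)$. The holomorphic sectional curvature corresponding to a unit vector $Z\in W$ is then $R(Z,\overline{Z},Z,\overline{Z})$.

\begin{defn}[see \cite{Gra-76}, \cite{Sal}]
We say that $(M,g,J)$ is \emph{quasi-K\"ahler} if $\nabla_{\overline{Z}}$ preserves $W$, for any $Z\in W$. Its curvature is \emph{$J$-invariant} if $R(J\cdot,J\cdot,J\cdot,J\cdot)=R$; equivalently, $R_{\bar abcd}=0$.
\end{defn}

For a quasi-K\"ahler manifold, the second fundamental form of $W$ reduces to
$$A_{abc}=g(\nabla_{Z_a}Z_b,Z_c)\;.$$
The K\"ahler, nearly K\"ahler and almost K\"ahler manifolds are the quasi-K\"ahler manifolds for which $A=0$, $A$ is totally skew-symmetric, and $\Psi=0$, respectively.

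\begin{exm} \label{exm:models}
The following are quasi-K\"ahler, with $J$-invariant curvature and pointwise constant holomorphic sectional curvature.

1) The complex space forms.

2) The round sphere $S^6$, with the almost complex structure given by the octonions.

3) The Euclidean space $\C^3$, with coordinates $(\zeta,\zeta_1,\zeta_2)$ and with $W$ spanned by $\partial_{\zeta}$\,, $\partial_{\zeta_1}+f(\zeta)\partial_{\bar\zeta_2}$\,, $\partial_{\zeta_2}-f(\zeta)\partial_{\bar\zeta_1}$\,, where $f$ is holomorphic. This is K\"ahler only if $f$ is constant. As $W$ extends over poles of $f$, elliptic functions give examples on flat tori.

4) The Ricci-flat almost K\"ahler four-manifold of \cite{NurPrz}, whose holomorphic sectional curvature is a nonconstant function (see \cite{Sat-00}, \cite{ApoArmDra}\,).
\end{exm}

Let $(M,g,J)$ be quasi-K\"ahler, let $D$ be the Hermitian connection obtained by projecting $\nabla$ onto $W$ and $\overline{W}$, and let $S=\nabla-D$. Then $S_{Z_a}Z_b=A_{abc}\overline{Z}_c$ and $S_{\overline{Z}_a}Z_b=0$. Hence the torsion of $D$ is given by
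$$T(Z_a,Z_b)=N_{eab}\overline{Z}_e\;,\qquad T(Z_a,\overline{Z}_b)=0\;.$$
We denote by $F$ the curvature of $D$. The first part of the following lemma is standard (cf.\ \cite{Gra-76}, \cite{Nag-red}\,).

\begin{lem} \label{lem:curvature}
On a quasi-K\"ahler manifold we have
\begin{gather}
R_{abcd}=D_aA_{bcd}-D_bA_{acd}\;,\quad R_{\bar abcd}=D_{\bar a}A_{bcd}\;,\quad R_{\bar a\bar bcd}=\bN_{eab}A_{ecd}\;, \label{e:Codazzi}\\
R_{a\bar bc\bar d}=F_{a\bar bc\bar d}+A_{ace}\bA_{bde}\;,\qquad R_{\bar a\bar bc\bar d}=F_{\bar a\bar bc\bar d}\;. \label{e:Gauss}
\end{gather}
In particular, $A$ is admissible at each point.

If the holomorphic sectional curvature is a function $h$ on $M$ then $F_{a\bar bc\bar d}$ is given by \eqref{e:F}. If, further, $M$ is almost K\"ahler then, with $\tau_{ac}=D_{\bar b}A_{abc}$\,,
\begin{equation} \label{e:Ric}
\Ric_{a\bar b}=\tfrac12(n+1)h\,\delta_{ab}-\tfrac32\psi_{a\bar b}\;,\qquad\Ric_{ab}=-\tau_{ab}-\tau_{ba}\;.
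\end{equation}
\end{lem}
\begin{proof}
Relations \eqref{e:Codazzi} and \eqref{e:Gauss} are components of
$$R(X,Y)=F(X,Y)+(D_XS)_Y-(D_YS)_X+S_{T(X,Y)}+[S_X,S_Y]\;.$$
Admissibility follows from the reality and the pair symmetry of $R$.

By the first Bianchi identity, the skew-symmetric part of $R_{a\bar bc\bar d}$\,, either in $a,c$ or in $b,d$, is $\tfrac12R_{ac\bar b\bar d}$\,. What remains is symmetric in both pairs and is, thus, determined by the holomorphic sectional curvature. Hence
$$R_{a\bar bc\bar d}=\tfrac h2(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb})+\tfrac12A_{eac}\bN_{ebd}\;,$$
which gives \eqref{e:F}. Finally, \eqref{e:Ric} follows from $\Ric_{a\bar b}=R_{a\bar cc\bar b}+R_{ca\bar b\bar c}$ and $\Ric_{ab}=R_{\bar cabc}+R_{\bar cbac}$\,.
\end{proof}

We write $D_aD_b$ for the second covariant derivative, and define $C$ by \eqref{e:C} in terms of the curvature of $D$. As $T$ has no $(1,1)$ part, the Ricci identity gives
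\begin{equation} \label{e:Ricci_id}
D_{\bar f}D_eA-D_eD_{\bar f}A=C_{e\bar f}\;.
\end{equation}
Assertion (i), below, is due to Nagy \cite[\S3]{Nag-red}, who also derives (ii) in the almost K\"ahler case. We include the short proof.

\begin{lem} \label{lem:parallel}
On a quasi-K\"ahler manifold with $J$-invariant curvature we have $D_{\bar a}A=0$ and the following assertions hold:

{\rm (i)} $D_uA=0$, for any $u\in\Hs$;

{\rm (ii)} $C_{u\bar v}=0$, for any $u,v\in\Hs$;

{\rm (iii)} $N_{eab}F_{c\bar e}+N_{ebc}F_{a\bar e}+N_{eca}F_{b\bar e}=0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:curvature}, $D_{\bar a}A=0$ and $F$ is a form of type $(1,1)$. The Ricci identity for $D_{\bar a}D_{\bar b}A-D_{\bar b}D_{\bar a}A$ then reduces to $\bN_{eab}D_eA=0$, which is (i).

Differentiate this along $\bar v$, where $v\in\Hs$. By (i), $D_{\bar v}\bN=\overline{D_vN}=0$, and so $\bN_{eab}D_{\bar v}D_eA=0$. Together with \eqref{e:Ricci_id}, this gives (ii).

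The second Bianchi identity says that the cyclic sum of $(D_XF)(Y,Z)+F(T(X,Y),Z)$ is zero. For $X,Y,Z\in W$ the first term vanishes, and we obtain (iii).
\end{proof}

\begin{thm} \label{thm:main}
Let $(M,g,J)$ be a connected quasi-K\"ahler manifold with $J$-invariant curvature and pointwise constant holomorphic sectional curvature $h$.

If $\dim M\geq6$ then $h$ is constant and one of the following assertions holds:

{\rm (i)} $(M,g,J)$ is K\"ahler, and is locally a complex space form;

{\rm (ii)} $(M,g,J)$ is locally isomorphic to the nearly K\"ahler $S^6$ of curvature $h>0$;

{\rm (iii)} $g$ is flat.

If $\dim M=4$ then, on the set where $\nabla J\neq0$, the metric is Ricci-flat, $h$ is positive, and $h$ is not constant on any nonempty open subset.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:curvature} and \ref{lem:parallel}, Proposition \ref{prop:linear} applies at each point of the open set $M'$ where $A\neq0$. If $M'$ is empty, we are in the classical K\"ahler case.

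Let $n\geq3$ and suppose that $h>0$ somewhere on $M'$. Let $M''$ be a component of $M'\cap\{h>0\}$. On it, Proposition \ref{prop:linear}(ii) holds, so that $\Hs=W$ and $DA=0$, by Lemma \ref{lem:parallel}. Thus $|A|$ and $h$ are positive constants on $M''$, which is therefore closed and equal to $M$. By \eqref{e:F}, and as $F$ is of type $(1,1)$, both $T$ and $F$ are $D$-parallel. In a frame with $A_{123}>0$ their components depend only on $h$. All this applies, also, to the sphere $S^6$ of curvature $h$. By \cite[Chapter VI, Theorem 7.4]{KobNom}, any point of $M$ has a neighbourhood with a $D$-affine diffeomorphism onto an open subset of $S^6$, whose differential at that point is unitary. As $g$ and $J$ are $D$-parallel, this proves (ii).

Otherwise, still with $n\geq3$, Proposition \ref{prop:linear}(iii) holds throughout $M'$. Then $h=0$ and $\bN_{eab}A_{ecd}=0$ on $M'$, and so the only possibly nonzero components of $R$ are $R_{abcd}$ and their conjugates. Differentiating $\bN_{eab}A_{ecd}=0$ along $Z_f$\,, and using $D_f\bN=0$, we get $(D_fA)(\Hs,\cdot,\cdot)=0$. Together with Lemma \ref{lem:parallel}(i) and \eqref{e:Codazzi}, this shows that $R_{abcd}$ vanishes if one of its arguments is in $\Hs$.

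On the dense open subset of $M'$ where its rank is locally constant, $\Hs^{\perp}$ is a subbundle, and $A$ vanishes when two of its arguments are in $\Hs^{\perp}$. Hence $D_fA$ vanishes when all three are, and $R_{abcd}$ vanishes on $\Hs^{\perp}$ as well. Thus $M'$ is flat. The interior of $M\setminus M'$ is K\"ahler, so $h$ is locally constant on it. Consequently, ${\rm d}h=0$ on a dense subset, and $h=0$ on $M$. It follows that the interior of $M\setminus M'$ is flat, too, and (iii) holds.

Finally, let $n=2$, so that $\Psi=0$. On $M'$ we have Proposition \ref{prop:linear}(i) and $\tau=0$, whence $\Ric=0$, by \eqref{e:Ric}. Also, \eqref{e:Ricci_id} and Lemma \ref{lem:Q}, with $U=W$, give
$$2D_{\bar e}D_eh=D_{\bar e}D_e|A|^2=D_eA_{abc}\overline{D_eA_{abc}}+Q_1\geq Q_1=6h^2>0\;.$$
Therefore $h$ is not constant on any nonempty open subset of $M'$.
\end{proof}

\begin{cor} \label{cor:aK}
Let $(M,g,J)$ be an almost K\"ahler manifold with $J$-invariant curvature. Suppose that its holomorphic sectional curvature is constant, or that it is pointwise constant and $\dim M\geq6$. Then $(M,g,J)$ is K\"ahler.
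\end{cor}
\begin{proof}
In (ii) and (iii) of Proposition \ref{prop:linear} we have $\Psi\neq0$, so $A=0$ if $n\geq3$. For $n=2$, use the last statement of Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
1) By Example \ref{exm:models}, each alternative of Theorem \ref{thm:main} occurs, $J$ need not be parallel in (iii), and dimension four is a true exception.

2) The curvature tensor of a real space form is invariant under any compatible $J$. Thus, Corollary \ref{cor:aK} contains the known fact (\,\cite{Ols}, \cite{Arm-02}; see \cite{ApoDra}\,) that the real hyperbolic spaces of dimension at least four admit no compatible almost K\"ahler structure, even locally.
\end{rem}

\section{Almost K\"ahler Einstein manifolds} \label{section:Einstein}

In this section, the curvature tensor is not assumed $J$-invariant. We denote by $D'A$ and $D''A$ the tensors with components $D_eA_{abc}$ and $D_{\bar e}A_{abc}$\,, and by $R^{4,0}$ the tensor with components $R_{abcd}$\,. Squared norms are sums of the squared moduli of these components. The second of the following relations is the form taken, in our setting, by the integral formula of Sekigawa \cite{Sek}.

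\begin{lem} \label{lem:integral}
Let $(M,g,J)$ be a compact almost K\"ahler manifold with $J$-invariant Ricci tensor and pointwise constant holomorphic sectional curvature $h$. Then
\begin{align}
\int_M\Bigl(|D''A|^2-2|\tau|^2-\tfrac{n-2}{2}h|A|^2-2|\psi|^2+\tfrac32\langle\phi,\psi\rangle+\tfrac14|\phi|^2\Bigr)&=0\;, \label{e:int1}\\
\int_M\Bigl(\tfrac12|R^{4,0}|^2+2|\tau|^2+\tfrac{n+1}{2}h|A|^2-|\psi|^2+\tfrac32\langle\phi,\psi\rangle+\tfrac12|\phi|^2\Bigr)&=0\;. \label{e:int2}
\end{align}
\end{lem}
\begin{proof}
By \eqref{e:Ric}, $\tau$ is skew-symmetric. Hence $D_{\bar a}A_{abc}=\tau_{bc}-\tau_{cb}=2\tau_{bc}$\,.

The form of $S$ shows that $D$ and $\nabla$ give the same divergence on vector fields. We integrate by parts, apply \eqref{e:Ricci_id}, and integrate by parts again, to obtain
\begin{align*}
\int_MD_eA_{abc}\overline{D_eA_{abc}}&=\int_M\bigl(|D''A|^2-Q_1\bigr)\;,\\
\int_MD_eA_{abc}\overline{D_aA_{ebc}}&=\int_M\bigl(4|\tau|^2-Q_2\bigr)\;,\\
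\int_MD_eA_{abc}\overline{D_bA_{aec}}&=\int_M\bigl(|\tau|^2-Q_3\bigr)\;,
\end{align*}
where the $Q_j$ are those of Lemma \ref{lem:Q} for $U=W$ (so that $m=n$ and $\Theta=\Gamma=0$).

The first integrand on the left is $|D'A|^2$. By \eqref{e:Codazzi}, the second is $|D'A|^2-\tfrac12|R^{4,0}|^2$. The $\overline{W}$ component of the first Bianchi identity of $D$, applied to $(Z_e,Z_b,Z_c)$, reads
$$D_eA_{abc}+D_bA_{ace}+D_cA_{aeb}=0\;,$$
and so the third is $\tfrac12|D'A|^2$. On eliminating $|D'A|^2$, we find that
$$|D''A|^2-2|\tau|^2+2Q_3-Q_1\qquad\text{and}\qquad\tfrac12|R^{4,0}|^2+2|\tau|^2+2Q_3-Q_2$$
have zero integral. By Lemma \ref{lem:Q}, these are the integrands of \eqref{e:int1} and \eqref{e:int2}.
\end{proof}

\begin{thm} \label{thm:Einstein}
Any compact almost K\"ahler Einstein manifold of dimension at least six, with pointwise constant holomorphic sectional curvature, is K\"ahler.
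\end{thm}
\begin{proof}
By \eqref{e:Ric}, $\psi=\tfrac1n|A|^2\,{\rm Id}$. Hence $|\psi|^2=\langle\phi,\psi\rangle=\tfrac1n|A|^4$ and $|\phi|^2=\tfrac1n|A|^4+|\phi_0|^2$, where $\phi_0$ is the trace-free part of $\phi$. Put
$$G_{\bar eabc}=\tfrac1{n+1}\bigl(2\delta_{ea}\tau_{bc}+\delta_{eb}\tau_{ac}-\delta_{ec}\tau_{ab}\bigr)\;.$$
As $\tau$ is skew-symmetric and $D_{\bar a}A_{abc}=2\tau_{bc}$\,, both $|G|^2$ and the inner product of $D''A$ with $G$ are equal to $\tfrac6{n+1}|\tau|^2$. Thus,
$$(n+1)|D''A|^2-6|\tau|^2=(n+1)|D''A-G|^2\;.$$
Now, add $n+1$ times \eqref{e:int1} to $n-2$ times \eqref{e:int2}. The terms containing $h$ cancel, and we obtain
\begin{equation} \label{e:squares}
\int_M\Bigl((n+1)|D''A-G|^2+\tfrac{n-2}{2}|R^{4,0}|^2+\tfrac{3(n-1)}{4}|\phi_0|^2+\tfrac{3(n-3)}{4n}|A|^4\Bigr)=0\;.
\end{equation}
If $n\geq4$, this gives $A=0$.

Let $n=3$. Then \eqref{e:squares} gives $D''A=G$, $R^{4,0}=0$ and $\phi=\tfrac13|A|^2\,{\rm Id}$. Differentiating the last relation, we get
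$$\tfrac13\delta_{ab}D_e|A|^2=(D_eA_{acd})\bA_{bcd}+\tfrac12\delta_{eb}A_{acd}\overline{\tau}_{cd}+\tfrac12A_{aed}\overline{\tau}_{bd}\;.$$
As $R^{4,0}=0$, the first term on the right is symmetric in $e,a$. Also, $A_{aed}-A_{ead}=A_{dea}$\,. Therefore, for some $\xi\in W^*$, we have
\begin{equation} \label{e:xi}
A_{dea}\overline{\tau}_{bd}=\delta_{ab}\xi_e-\delta_{eb}\xi_a\;.
\end{equation}

Consider a point where $A\neq0$, and write $A_{abc}=\mu_{ak}\varepsilon_{kbc}$\,, where $\varepsilon$ is the alternating symbol. Under special unitary changes of frame, the matrix $\mu$ changes by conjugation. Moreover, $\trace\mu=\Psi_{123}=0$ and $2\mu\mu^*=\phi$ is a nonzero multiple of the identity. We may, thus, take $\mu$ diagonal. Its eigenvalues $\mu_1,\mu_2,\mu_3$ have the same nonzero modulus and sum zero, so they are distinct. In \eqref{e:xi}, take $e=1$, first with $a=b=2$ and then with $a=b=3$. This gives $\mu_3\overline{\tau}_{23}=\xi_1=\mu_2\overline{\tau}_{23}$\,, whence $\tau_{23}=0$. By symmetry, $\tau=0$.

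Consequently, $D''A=G=0$ on the open set where $A\neq0$. By \eqref{e:Codazzi}, the curvature is $J$-invariant on this set, which is therefore empty, by Corollary \ref{cor:aK}.
\end{proof}

\begin{cor}
Any compact almost K\"ahler Einstein manifold of constant holomorphic sectional curvature is K\"ahler, and is covered by a complex space form.
\end{cor}
\begin{proof}
By Theorem \ref{thm:Einstein}, only dimension four remains. There, \eqref{e:Ric} shows that $|\nabla J|$ is constant; equivalently, the $*$-scalar curvature is constant. By a theorem of Armstrong \cite{Arm-97}, a compact almost K\"ahler Einstein four-manifold with constant $*$-scalar curvature is K\"ahler.
\end{proof}

\end{document}
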